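\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks
\begin{document}

\title{Long time existence on the time scale $\e^{-2}$\\ for a class of Boussinesq-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $abcd$ Boussinesq systems with $a,c\le0$, $b,d\ge0$ and $a+b+c+d>0$, in dimensions one and two. Their solutions are known to exist, with bounds uniform in the small parameter $\e$, on times of order $1/\e$. We extend this to times of order $1/\e^2$ for all irrotational data in a sufficiently regular Sobolev space, with no localization assumption. Examples show that uniform bounds can fail beyond $1/\e^2$ in both dimensions, and beyond $1/\e$ if vorticity is allowed.
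\begin{description}
\item[Keywords] Boussinesq systems; long time existence; growth of Sobolev norms.
\end{description}
\end{abstract}

\section{Introduction}

\subsection{The abcd systems}

Bona, Chen and Saut \cite{BCS1} derived the family
\begin{equation}\label{abcd}
\left\{\begin{array}{l}
(I-\e b\Delta)\partial_t\eta+\dv V+a\e\dv\Delta V+\e\dv(\eta V)=0,\\[2pt]
(I-\e d\Delta)\partial_tV+\nabla\eta+c\e\nabla\Delta\eta+\frac\e2\nabla|V|^2=0
\end{array}\right.
\end{equation}
to describe long water waves of small amplitude. Here $x\in\R^n$ with $n=1,2$, $\eta$ is the surface elevation and $V$ is a horizontal velocity. For gravity waves $a+b+c+d=1/3$. We assume throughout that
\begin{equation}\label{par}
a\le0,\quad c\le0,\quad b\ge0,\quad d\ge0,\quad \gamma:=a+b+c+d>0.
\end{equation}
Two time scales are attached to \eqref{abcd}. Nonlinearity and dispersion become visible at $t\approx1/\e$. The error bound $O(\e^2t)$ with respect to the water waves equations \cite{BCL} ceases to be small at $t\approx1/\e^2$.

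Existence with uniform bounds up to the first of these times is due to Ming, Saut and Zhang \cite{MSZ}, Saut and Xu \cite{SX}, Burtea \cite{Bu}, and Saut, Wang and Xu \cite{SWX}. The main theorem of \cite{Bu} holds at regularity $s>n/2+1$, allows vorticity, and leaves out the two cases $a=d=0$, $c<0$ and $a=b=0$, $c<0$. Global solutions are known for special systems which have an entropy or a coercive Hamiltonian: $a=b=c=0$ in dimension one \cite{Am,Sc}, and Hamiltonian cases with $b=d>0$, $c<0$ \cite{BCS2,KM}. These quantities do not give bounds in higher Sobolev norms that are uniform in time. In \cite[Section 7]{SWX} it is asked whether the lifespan is always either infinite or of order $1/\e$.

More recently, Strichartz estimates have given longer times in dimension two. Pilod, Selberg, Taki and Tesfahun \cite{PSTT} reach $\e^{-5/4}$ for a Whitham--Boussinesq system. Tesfahun and Selberg \cite{TS} reach $\e^{-3/2+}$ for the capillary system $a=-1$, $b=c=d=0$, which lies outside \eqref{par}; in dimension one their time remains $1/\e$. Dispersive estimates for \eqref{abcd} are in \cite{Me}, and a logarithmic extension of the KdV approximation for the good Boussinesq equation is in \cite{HJ}.

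\subsection{The main result}

We use the norm of \cite{Bu},
\[
\|(\eta,V)\|_s^2=\|(I-\e b\Delta)^{\frac12}(I+\e c\Delta)^{\frac12}\eta\|_{H^s}^2+\|(I-\e d\Delta)^{\frac12}(I+\e a\Delta)^{\frac12}V\|_{H^s}^2,
\]
and denote by $X^s$ the corresponding space. The condition $\curl V=0$ is void for $n=1$, and is preserved by \eqref{abcd} for $n=2$.

\begin{theorem}\label{T1}
Assume \eqref{par}, let $n\in\{1,2\}$ and let $s\ge8$ be an integer. For every $R>0$ there are $\e_0,c_0,C_0>0$, depending only on $R,s,a,b,c,d$, with the following property. If $0<\e\le\e_0$, $\|(\eta_0,V_0)\|_s\le R$ and $\curl V_0=0$, then \eqref{abcd} has a unique solution in $C([0,c_0\e^{-2}];X^s)$ with this datum, and
\[
\|(\eta,V)(t)\|_s\le C_0\|(\eta_0,V_0)\|_s\qquad\text{for }0\le t\le c_0\e^{-2}.
\]
\end{theorem}

The two cases left out in \cite{Bu} are included. As a statement about the family \eqref{par}, Theorem \ref{T1} has the best possible time scale in each dimension, and its hypothesis on the curl cannot be removed.

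\begin{theorem}\label{T2}
Let $s\ge8$ be an integer and $\delta,M>0$. In each of the following cases there is $\tau>0$ such that, for all small $\e$, some datum with $\|(\eta_0,V_0)\|_s\le\delta$ has no solution in $C([0,T];X^s)$ satisfying $\sup_{[0,T]}\|(\eta,V)\|_s\le M$.
\begin{enumerate}
\item[(i)] $n=1$, $a=c=0$, $b=d>0$, and $T=\tau/\e^2$.
\item[(ii)] $n=2$, $a=b=c=0$, $d>0$, $\curl V_0=0$, and $T=\tau/\e^2$.
\item[(iii)] $n=2$, $a=b=c=0$, $d>0$, no condition on $\curl V_0$, and $T=\tau/\e$.
\end{enumerate}
\end{theorem}

The exponent $2$ has a simple origin. The energy of a short wave changes by $\e\iint|\text{long}|\,|\text{short}|^2$. If the two waves travel at different speeds, their product is bounded in $L^2_{t,x}$, and the change is $O(\e\sqrt T)$. The speeds coincide at low frequencies and at finitely many other wave numbers, and these ranges need separate arguments.

We start, as in \cite{Bu}, from spectrally localized and symmetrized energies. The bilinear bounds come from inserting weights in these energies. This idea is taken from Alinhac's ghost weight \cite{Al} and from the interaction Morawetz method \cite{PV}, especially as developed for nonlocalized data by Ifrim and Tataru \cite{IT1,IT2}. We also use normal forms \cite{Sh}, approximate KdV integrals in the spirit of Kodama \cite{HK}, and the atomic spaces and modulation argument used for KP-II by Hadac, Herr and Koch \cite{HHK}.

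Section \ref{S2} contains the energy identities and Section \ref{S3} the local theory. Section \ref{S4} describes the long waves, and Section \ref{S5} proves the bilinear estimate. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S6} and \ref{S7}.

\subsection{Notations}

We write $D=-i\nabla$, $\mathcal R=D/|D|$ and $k=\sqrt\e\,|\xi|$, and we identify functions of $\xi$ or $k$ with Fourier multipliers. Let
\begin{gather*}
M_a=1-ak^2,\quad M_b=1+bk^2,\quad M_c=1-ck^2,\quad M_d=1+dk^2,\\
\Lambda_1=(M_c/M_b)^{\frac12},\quad \Lambda_2=(M_a/M_d)^{\frac12},\quad\Lambda=\Lambda_1\Lambda_2,\quad \omega=|\xi|\Lambda,\quad v=(k\Lambda)'.
\end{gather*}
Thus $\nabla\omega=v\,\xi/|\xi|$. The case $ac=bd>0$ is called \emph{critical}. Put $\vartheta=\langle k\rangle^{-2}$ in the critical case and $\vartheta=1$ otherwise, and let
\[
g=\vartheta\min(1,k^2),\qquad G=g\,(1+|v|).
\]
Since $b+d>0$, we have
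\begin{equation}\label{theta}
M_a^{-1}+M_b^{-1}+M_d^{-1}+\Lambda M_a^{-1}\lesssim\vartheta.
\end{equation}
The \emph{sonic set} is $\Sigma=\{k>0:v(k)=1\}$. A closed subset of $[0,\infty)$ is \emph{admissible} if it avoids $\Sigma$ and, when $n=2$, also avoids $0$.

\begin{lemma}\label{disp}
The set $\Sigma$ is finite, and there is $k_*>0$ such that $\frac12\le v<1$ and $-v'\approx k$ on $(0,k_*]$. In the critical case $v>1$ for large $k$. On an admissible set,
\[
\big||v|-1\big|\approx G,\qquad |\partial^\alpha\nabla\omega|\lesssim|\xi|^{-|\alpha|}\,G/\vartheta\quad(|\alpha|\ge1).
\]
Moreover $|\partial^\alpha\nabla\omega|\lesssim|\xi|^{-|\alpha|}\Lambda$ for all $\alpha$.
\end{lemma}

\begin{proof}
We have $v=\Lambda(1+M_b^{-1}+M_d^{-1}-M_a^{-1}-M_c^{-1})$. Since $M_a^{-1}+M_c^{-1}\le1+(M_aM_c)^{-1}$, this gives $v>-(M_aM_bM_cM_d)^{-1/2}\ge-1$. Near $0$ we have $v=1-\frac32\gamma k^2+O(k^4)$. At infinity, either $v\sim2\Lambda\to\infty$, or $v$ and $\Lambda$ have the same finite limit. As $\gamma>0$, this limit is $1$ only in the critical case. There $\Lambda^2=1-\gamma k^2/(M_bM_d)$, so $v=1+\gamma/(2bdk^2)+O(k^{-4})$. The claims follow, since $\Lambda$ is an analytic function of $k^2$ and a symbol.
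\end{proof}

We fix $k_1=k_*/100$. The letters $\lambda,\mu$ denote dyadic frequencies. At frequency $\mu$, the quantities $\vartheta$ and $g$ are evaluated at $k=\sqrt\e\mu$. We write $U_{\gtrsim\mu}$ for the part of $U$ at frequencies $\gtrsim\mu$, and $\|\cdot\|$ for the norm of $L^2(\R^n)$.

The symbol $L(h_1,\dots,h_j)$ denotes a finite sum of expressions $\int\prod h_i(x+y_i)\,dK(y)$, where $K$ is a time-independent measure of mass $\lesssim1$; components and conjugates of the $h_i$ are allowed. We write $\cL(h_1,\dots,h_j)=\int L(|h_1|,\dots,|h_j|)\,dx$ with $K\ge0$. A multilinear multiplier whose symbol $m$ is supported in a set of diameter $\lesssim\rho$, with $|\partial^\alpha m|\lesssim\rho^{-|\alpha|}$, is of the form $L$. For a linear multiplier of this kind,
\begin{equation}\label{comm}
[m(D),h_1]h_2=\rho^{-1}L(\nabla h_1,h_2).
\end{equation}

\section{Energy-type identities}\label{S2}

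Set $U=(p,w)$ with $p=(M_bM_c)^{1/2}\eta$ and $w=(M_aM_d)^{1/2}V$. Then $\|U\|_{H^s}=\|(\eta,V)\|_s$. Also $(\eta,V)=L(U)$, because each $M^{-1/2}$ is the Fourier transform of a probability measure. The system becomes
\begin{equation}\label{sys}
\partial_tp+\Lambda\dv w=-\e\Lambda_1\dv(\eta V),\qquad \partial_tw+\Lambda\nabla p=-\tfrac\e2\Lambda_2\nabla|V|^2.
\end{equation}
We abbreviate it as $\partial_tU+\cA U=\e\cN(U,U)$, with $\cN$ symmetric and bilinear. We also use $u=u_+=\frac12(p+\mathcal R\cdot w)$ and $u_-=\frac12(p-\mathcal R\cdot w)=\bar u$. For irrotational $w$ we have $U=2\operatorname{Re}(u,\mathcal Ru)$.

In Sections \ref{S2} and \ref{S4}--\ref{S6}, $U\in C([0,T];H^s)$ is an irrotational solution with
\begin{equation}\label{boot}
T\le\e^{-2},\qquad \delta:=\sup_{[0,T]}\|U\|_{H^s},\qquad \e\text{ and }\delta\text{ small}.
\end{equation}
Space-time norms are taken over $[0,T]\times\R^n$.

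\subsection{The localized equations}

Let $\kappa$ be a small constant, and let $\chi$ be a cutoff supported in $\{|\xi|\approx\mu\}$ of one of two kinds.
\begin{itemize}
\item \emph{Annular}: $|\partial^\alpha\chi|\lesssim\mu^{-|\alpha|}$. In this case we put $\rho=\kappa\mu$.
\item Supported in a ball of radius $\rho\le\kappa\mu$, with $|\partial^\alpha\chi|\lesssim\rho^{-|\alpha|}$.
\end{itemize}
Assume $\rho\ge1$. Let $\tilde\chi$ be a similar cutoff, equal to $1$ on the $\rho$-neighbourhood of the support of $\chi$. Define
\[
Z=(P,W)=\chi(D)(p,\mathcal R\cdot w),\qquad \tilde Z=\tilde\chi(D)(p,\mathcal R\cdot w).
\]
Let $f=(\eta^\flat,V^\flat)$ be a smooth truncation of $(\eta,V)$ to frequencies $\le\rho$. By \eqref{abcd},
\begin{equation}\label{ft}
\partial_tf=-(\dv V^\flat,\nabla\eta^\flat)+O_{L^\infty}(\e\delta).
\end{equation}
In the matrices below, the multipliers act before the multiplication by $f$.

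\begin{lemma}\label{loc}
We have $\partial_tZ+i\mathcal MZ=\e\vartheta\mu\rho^{-1}L(\nabla f,\tilde Z)+\chi(D)F$, where
\[
\mathcal M=\begin{pmatrix}\e V^\flat\cdot D/M_b&\omega+\e\eta^\flat\omega/M_a\\ \omega&\e V^\flat\cdot D/M_d\end{pmatrix},\qquad \|F\|\lesssim\e\vartheta\mu\rho^{1-s}\delta\,\|U_{\gtrsim\mu}\|,
\]
and $F$ depends only on $U$, $\mu$ and $\rho$.
\end{lemma}

\begin{proof}
Write $\eta V=\eta^\flat V+V^\flat\eta+(\eta-\eta^\flat)(V-V^\flat)-\eta^\flat V^\flat$, and split $|V|^2$ in the same way. The last term has no component at frequency $\mu$.

In the first two terms, commute the outer multiplier with $f$ by \eqref{comm}. The main parts give $\mathcal M$, because
\[
\Lambda_1(M_bM_c)^{-\frac12}=M_b^{-1},\qquad\Lambda_1(M_aM_d)^{-\frac12}=\Lambda M_a^{-1},\qquad\Lambda_2(M_aM_d)^{-\frac12}=M_d^{-1}.
\]
These three symbols are $O(\vartheta)$ by \eqref{theta}, which also bounds the commutators.

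The third term gives $F$. One of its factors has frequency $\gtrsim\mu$, and the other is $O(\rho^{1-s}\delta)$ in $L^\infty$.
\end{proof}

\subsection{A weighted identity}

Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We use two symmetrizers,
\[
S_0=\begin{pmatrix}1&0\\0&1+\e\eta^\flat/M_a\end{pmatrix},\qquad
S_1=\begin{pmatrix}0&1\\1&\e V^\flat\cdot D\,(M_d^{-1}-M_b^{-1})/\omega\end{pmatrix}.
\]
The second is used only when $\Lambda\gtrsim\kappa$ on the support of $\chi$.

\begin{lemma}\label{wid}
Let $S$ be $S_0$ or $S_0\pm S_1$, and let $S^0$ be its constant part, $I$ or $I\pm\sigma$. For a real weight $q\in W^{1,\infty}_{t,x}$,
\[
\frac d{dt}\operatorname{Re}\langle qSZ,Z\rangle=\langle\partial_tq\,S^0Z,Z\rangle+\langle i[\omega,q]S^0\sigma Z,Z\rangle+\mathcal E,
\]
where, with a constant depending on $\kappa$,
\[
|\mathcal E|\lesssim\e\vartheta\|\nabla_{t,x}q\|_{L^\infty}\cL(f,Z,Z)+\|q\|_{L^\infty}\Big(\e\vartheta\frac\mu\rho\,\cL(\nabla_{t,x}f,Z,|Z|+|\tilde Z|)+\|\chi(D)F\|\,\|Z\|\Big).
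\]
\end{lemma}

\begin{proof}
When $f$ is constant, the symbols of $S_0\mathcal M$ and $S_1\mathcal M$ are real symmetric matrices, as one checks by multiplying them out. This is a polynomial identity in $f$.

Expand $\langle i(\mathcal M^*qS-qS\mathcal M)Z,Z\rangle$ in powers of $f$. All multipliers may be truncated to $|\xi|\approx\mu$. The term of degree zero is $\langle i[\omega,q]S^0\sigma Z,Z\rangle$. In the other terms, move every multiplier to the right of every function. By the symmetry just noted, only commutators remain.

By \eqref{theta}, the product of the symbols in each of these terms is $O(\vartheta\mu)$. By \eqref{comm}, a commutator gains $\mu^{-1}$ and puts a gradient on $q$ or on $f$. A second, undifferentiated factor $\e f$ is bounded in $L^\infty$. Finally, the symbols in $S-S^0$ are $O(\vartheta)$. This bounds the terms containing $\partial_tq$ or $\partial_tf$, and Lemma \ref{loc} bounds the source terms.
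\end{proof}

\section{Existence and uniqueness}\label{S3}

\begin{proposition}\label{lwp}
There is $\delta_1>0$ such that, for $\e\le1$, every irrotational datum with $\|U_0\|_{H^s}\le\delta_1$ has a unique solution in $C([0,1];H^s)$.
\end{proposition}

\begin{proof}
We begin with an estimate that will be used again in Section \ref{S7}. Let $\Gamma$ and $E$ be irrotational and small in $H^s$, let $\Gamma$ have spectrum in a fixed ball, and suppose that
\[
\partial_tE+\cA E=\e\cN(E,E)+2\e\cN(\Gamma,E)+F_0.
\]
For large $\mu$, the proofs of Lemmas \ref{loc} and \ref{wid} apply to the dyadic piece $E_\mu$, with $f$ built from $\Gamma+E$. Take $q=1$ and $S=S_0$, and estimate the bounded frequencies directly. Minkowski's inequality gives
\begin{multline}\label{en}
\Big\|\mu^s\sup_{[0,t]}\|E_\mu\|\Big\|_{\ell^2}\lesssim\|E(0)\|_{H^s}+\int_0^t\|F_0\|_{H^s}\\
+\e\int_0^t\big(\|\hat\Gamma\|_{L^1}+\|E\|_{H^s}+\|\partial_t(\Gamma+E)\|_{L^\infty}\big)\|E\|_{H^s}.
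\end{multline}
The difference $E$ of two small solutions solves $\partial_tE+\cA E=2\e\cN(\Gamma,E)$, where $\Gamma$ is now their mean. The same argument gives a Gronwall inequality for $E$ in $L^2$. Indeed, the frequencies $\gtrsim\mu$ of $\Gamma$ contribute only $O(\mu^{3-s}\|E\|)$ to the equation for $E_\mu$. This proves uniqueness.

For existence, add $\nu\Delta U$ to the right side of \eqref{sys}, with $0<\nu\le1$. By \eqref{theta}, $\cN$ maps $H^s\times H^s$ to $H^{s-1}$, so the regularized system is locally solvable by contraction. The new term contributes a nonpositive amount to $\frac d{dt}\operatorname{Re}\langle S_0Z,Z\rangle$, because $S_0-I$ is small and $Z$ has frequency $\approx\mu$. Hence \eqref{en}, with $\Gamma=F_0=0$, bounds the solutions on $[0,1]$ uniformly in $\nu$. The difference estimate shows that they converge in $C([0,1];L^2)$ as $\nu\to0$. For the limit the left side of \eqref{en} is finite, which gives continuity in $H^s$.
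\end{proof}

\section{The long waves}\label{S4}

\subsection{Dimension one}

Let $r=(p+w)/2$ and $l=(p-w)/2$. Expanding the symbols of \eqref{sys} at $k=0$ gives
\begin{equation}\label{kdv}
\partial_tr+\partial_xr=\e X_0(r)+\e X_1(r,l)+O_{H^{s-5}}(\e^2\delta),
\end{equation}
where
\[
X_0(r)=-\tfrac\gamma2r_{xxx}-\tfrac32rr_x,\qquad X_1(r,l)=\tfrac14(2rl+l^2)_x.
\]
The reflection $x\mapsto-x$ exchanges $r$ and $l$.

We use the conservation laws of the KdV equation \cite{KMGZ}. For every $j\ge0$ there is a differential polynomial $e_j(r)$ such that $e_j'(r)[X_0(r)]$ is the $x$-derivative of a differential polynomial. It equals $(\partial_x^jr)^2$ plus monomials of degrees $i\ge3$, each containing $2j+4-2i$ derivatives in total.

The coupling term $X_1$ can be removed from any density $e(r)$ whose monomials have degree at least two. Let $\nabla e$ be the variational derivative of $\int e$. By translation invariance, $r_x\nabla e=\partial_x\check e$ for a differential polynomial $\check e$. Put
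\[
e^\sharp(r,l)=\tfrac14(r\nabla e-\check e)\,l+\tfrac18(\nabla e)\,l^2.
\]
Modulo $x$-derivatives,
\begin{equation}\label{sharp}
e'(r)[X_1]\equiv\tfrac12(r\nabla e-\check e)\,l_x+\tfrac14(\nabla e)(l^2)_x,
\end{equation}
and the right side equals $(\partial_t+\partial_x)e^\sharp$ when $r_t=-r_x$ and $l_t=l_x$.

\begin{lemma}\label{w1}
There are functions $m_+,m_-\ge0$ and weights $q_\pm$ such that $|U|^2+|\partial_xU|^2\lesssim m_++m_-$, $\|q_\pm\|_{W^{1,\infty}_{t,x}}\lesssim\delta^2$, and
\[
\partial_xq_\pm=m_\pm+O(\e\delta\sqrt{m_\pm}),\qquad\partial_tq_\pm=\mp m_\pm+O(\e\delta\sqrt{m_\pm}+\e^2\delta^2).
\]
\end{lemma}

\begin{proof}
Take $e=e_0+e_1+e_2$. After integration by parts, the terms of higher degree in $e$ are multiples of $r^3$, $rr_x^2$ and $r^4$. So $e(r)\approx r^2+r_x^2+r_{xx}^2$ pointwise, as $\delta$ is small. By \eqref{kdv} and \eqref{sharp},
\[
(\partial_t+\partial_x)(e-\e e^\sharp)=\e\,\partial_xh+O_{L^1}(\e^2\delta^2).
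\]
Each monomial of $e^\sharp$ and of $h$ is at least quadratic, contains a factor $\partial_x^jr$, and has at most six derivatives. The remainder involves at most seven derivatives.

Let $\phi=1/\cosh x$, and set
\[
m_+=\phi*e(r),\qquad q_+=\int_{-\infty}^x\phi*(e-\e e^\sharp).
\]
Then $r^2+r_x^2\lesssim m_+$. Integrate by parts in each monomial until one factor $r$ is undifferentiated, and use $|\phi^{(j)}|\lesssim\phi$. This gives
\[
|\phi*e^\sharp|+|\phi*h|\lesssim\delta\,\phi*|r|\lesssim\delta\sqrt{m_+},
\]
and the formulas for $q_+$ follow. We obtain $m_-$ and $q_-$ from $l$ in the same way.
\end{proof}

\subsection{Dimension two}

An \emph{atom} is a function $e^{-it\omega}\sum_j1_{I_j}(t)\varphi_j$, where the $I_j$ are disjoint intervals and $\sum\|\varphi_j\|^2\le1$. Let $\cU$ be the space of $\ell^1$ combinations of atoms; this is the space $U^2$ of \cite{HHK}. It embeds in $L^\infty_tL^2_x$, and bounded Fourier multipliers act on it. Let $\Pi_h$ be the projection onto $\{k\le h\}$.

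\begin{proposition}\label{U2}
If $n=2$, then $\|\Pi_{k_1}\langle D\rangle^su\|_{\cU([0,T])}\le2\|u(0)\|_{H^s}+\delta^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: linear estimates.} Consider frequencies $|\xi|\approx\lambda$ with $k\le k_*$. The kernel of $e^{-it\omega}$ is an integral of $e^{-it\omega}J_0(|\xi||x|)|\xi|$ with respect to $|\xi|$. Unless $|x|\approx|t|$, integration by parts bounds it by $\lambda^2\langle\lambda t\rangle^{-1}$. If $|x|\approx|t|$, we use the asymptotics of $J_0$ and van der Corput's lemma, the radial second derivative of $\omega$ being of size $\e\lambda$. In all cases the kernel is
\[
\lesssim\lambda^2\langle\lambda t\rangle^{-\frac12}\langle\e\lambda^3t\rangle^{-\frac12}\lesssim\min\big(\e^{-\frac12}|t|^{-1},\lambda^{\frac32}|t|^{-\frac12}\big).
\]
The $TT^*$ argument, applied on each interval of an atom, gives for $z$ at these frequencies
\begin{equation}\label{str}
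\|z\|_{L^4_{t,x}}\lesssim\e^{-1/8}\|z\|_\cU,\qquad\|z\|_{L^4_tL^\infty_x}\lesssim\lambda^{3/4}\|z\|_\cU.
\end{equation}

Let $Q_<$ be the smooth truncation of the profile $e^{it\omega}z$ to time frequencies $\le\Omega$, and let $Q_>=I-Q_<$. These operators are bounded on $\cU(\R)$ and on $L^4_tL^2_x$. The profile $\varphi$ of an atom satisfies $\|\varphi(\cdot+h)-\varphi\|_{L^2_{t,x}}^2\lesssim|h|$. From this and from Plancherel's theorem,
\begin{equation}\label{mod}
\|Q_>z\|_{L^2_{t,x}}\lesssim\min\big(\Omega^{-1/2}\|z\|_\cU,\ \Omega^{-1}\|(\partial_t+i\omega)z\|_{L^2_{t,x}}\big).
\end{equation}

Finally,
\begin{equation}\label{duh}
\Big\|\int_0^te^{-i(t-t')\omega}F\,dt'\Big\|_\cU\lesssim|\log\e|\sup_{z\text{ atom}}\Big|\int_0^T\langle F,z\rangle\Big|+\e^{100}\|F\|_{L^\infty_tL^2_x}.
\end{equation}
To see this, approximate the profile by its values at the left endpoints of the partition of $[0,T]$ into $2^j$ equal intervals. The difference of two successive approximations is a step function whose values are increments of the profile over disjoint intervals. Their $\ell^2$ norm is at most the supremum in \eqref{duh}, by duality. It is also at most $2^{-j/2}T\|F\|_{L^\infty_tL^2_x}$. Summing over $j$ gives \eqref{duh}.

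\emph{Step 2: a trilinear estimate.} We have $(\partial_t+i\omega)u=\e N$. Here $N$ is a finite sum of terms $|D|m_0(m_1u_\pm\cdot m_2u_\pm)$, the multipliers $m_1,m_2$ are bounded, and $m_0$ is bounded for $k\le k_*$. Let $Y(h)=\|\Pi_h\langle D\rangle^su\|_\cU$, and suppose for now that $Y(k_1)\le10\delta$.

We treat $\{|\xi|\le\e^2\}$ as a single block. There are then $O(|\log\e|)$ dyadic blocks with $k\le2k_1$. Use \eqref{str} on the blocks with $k\le k_1$, and Bernstein's inequality on the lowest block and for $k>k_1$. This gives $\|m_ju\|_{L^4_{t,x}}\lesssim\e^{-1/8}|\log\e|\delta$, and hence
\begin{equation}\label{Nl}
\|\e N_\lambda\|_{L^2_{t,x}}\lesssim\e^{3/4}\lambda|\log\e|^2\delta^2.
\end{equation}

Pair $\e N$ with an atom and decompose the three factors into blocks with $k\le2k_1$. Call them $z_1,z_2,z_3$, where $z_1$ has the lowest frequency $\lambda$ and the other two have frequency $\approx\mu$. We claim that the resulting integral is at most $\e^{1/12}$ times the product of the $\cU$ norms. The exception is the last case below, where $|\log\e|^2\delta^2$ replaces $\|z_1\|_\cU$.

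If $z_1$ is the lowest block, the constant is $\e\mu T\e^2\lesssim\e^{1/2}$. If $\mu\le\e^{1/3}$, then \eqref{str} gives $\e\mu T^{3/4}\lambda^{3/4}\lesssim\e^{1/12}$.

Assume now that neither holds. As a function of $|\xi|$, $\omega$ is increasing, with second derivative $\approx-\e|\xi|$. Hence, when $\xi_1+\xi_2+\xi_3=0$,
\[
|\omega(\xi_1)\pm\omega(\xi_2)\pm\omega(\xi_3)|\gtrsim\e\lambda\mu^2.
\]
Extend $z_2$ and $z_3$ by zero outside $[0,T]$. Extend $z_1$ by zero if it comes from the atom, and by the free flow if it comes from $u$. Let $\Omega$ be a small multiple of $\e\lambda\mu^2$. The term with $Q_<$ on all three factors vanishes, so some factor carries $Q_>$. We put this factor in $L^2_{t,x}$ and use \eqref{str} and \eqref{mod}.
\begin{itemize}
\item If it is $z_2$ or $z_3$, put the other two factors in $L^4_{t,x}\times L^4_{t,x}$ or in $L^4_tL^\infty_x\times L^4_tL^2_x$. The constant is
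\[
\e\mu\,\Omega^{-\frac12}\min(\e^{-\frac14},T^{\frac14}\lambda^{\frac34})\lesssim\min(\e^{\frac14}\lambda^{-\frac12},\lambda^{\frac14})\le\e^{\frac1{12}}.
\]
\item If it is $z_1$ and $z_1$ comes from the atom, the derivative in $N$ costs only $\lambda$. The constant is $\e\lambda\Omega^{-1/2}\e^{-1/4}\lesssim\e^{1/4}\mu^{-1/2}\le\e^{1/12}$.
\item If it is $z_1$ and $z_1$ comes from $u$, use \eqref{Nl}. The constant is $\e\mu\,\Omega^{-1}\e^{3/4}\lambda\,\e^{-1/4}\lesssim\e^{1/2}\mu^{-1}\le\e^{1/6}$.
\end{itemize}

\emph{Step 3: iteration.} Let $h_j=2k_1-jk_1/20$ for $0\le j\le20$, and consider $\Pi_{h_j}\e N$ with $j\ge1$. The part in which both inputs have $k>k_1/20$ is $O(\e^{(s-4)/2}\delta^2)$ in $L^1_tH^s$. In the rest, one input has $k\le k_1/20$ and the other has $k\le h_{j-1}$. Step 2 and \eqref{duh} give, for small $\e$,
\[
Y(h_j)\le\|u(0)\|_{H^s}+\e^{1/13}\delta\,\big(\delta+Y(h_{j-1})\big).
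\]
Estimating $\e N$ crudely in $L^1_tH^s$ gives $Y(h_0)\lesssim\e^{-3/2}|\log\e|\delta$. Since $20/13>3/2$, twenty steps yield the stated bound. In particular $Y(k_1)\le3\delta$.

It remains to justify the assumption $Y(k_1)\le10\delta$. For fixed $\e$, lengthening the time interval by a sufficiently small fixed amount increases $Y(k_1)$ by at most $2\delta$. So the assumption holds on $[0,T]$ by induction on the length of the interval.
\end{proof}

\section{The bilinear estimate}\label{S5}

\begin{proposition}\label{bil}
Let $\chi_\mu$, $\mu\ge1$, be annular cutoffs on whose supports $k$ lies in a fixed admissible set. Then
\[
\cK_\mu:=\sup_y\big\|(|U|+|\nabla U|)(\cdot+y)\,\chi_\mu(D)U\big\|_{L^2_{t,x}}\qquad\text{satisfies}\qquad\sum_\mu\mu^{2s}g^2\cK_\mu^2\lesssim\delta^4.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to balls.} Let $\rho=\kappa\vartheta\mu$. With constants depending on $\kappa$, we have $\rho^2\gtrsim g/\e$. If $\rho\le1$, then $g\lesssim\e$, and the trivial bound $\cK_\mu\lesssim\delta\|\chi_\mu(D)U\|_{L^2_{t,x}}$ suffices, since $\e^2T\le1$.

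Otherwise, split $\chi_\mu$ into cutoffs $\chi$ supported in balls of radius $\rho$ with bounded overlap. For each of them put
\begin{gather*}
\cK=\sup_y\big\|(|U|+|\nabla U|)(\cdot+y)Z\big\|_{L^2_{t,x}},\\
\fa=\|Z(0)\|+\|Z(T)\|+\e\|\tilde Z\|_{L^2_{t,x}}+\e^{-1}g\|\chi(D)F\|_{L^2_{t,x}}.
\end{gather*}
By Lemma \ref{loc}, $\|F\|\lesssim\e\rho^{-2}\delta\|U_{\gtrsim\mu}\|\lesssim\e^2g^{-1}\delta\|U_{\gtrsim\mu}\|$. Hence $\sum_\mu\mu^{2s}\sum_\chi\fa^2\lesssim\delta^2$.

The products of the various $Z$ with the part of $(U,\nabla U)$ at frequencies $\le\rho$ are almost orthogonal. The remaining part of $(U,\nabla U)$ is $O(\rho^{2-s}\delta)=O(\e\delta/g)$ in $L^\infty$. It is therefore enough to prove
\begin{equation}\label{goal}
\cK\lesssim\delta\fa/g.
\end{equation}

Let $\xi_0$ be the centre of the ball. If $\Lambda(\xi_0)\ge\kappa$, take $S=S_0\pm S_1$, and let $z=P\pm W$ and $c_*=\pm\nabla\omega(\xi_0)$; both signs are considered. If $\Lambda(\xi_0)<\kappa$, take $S=S_0$, $z=Z$ and $c_*=0$. In either case $||c_*|-1|\approx G$.

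The symbol of $i[\omega,q]$ between frequencies $\xi$ and $\xi'$ of the ball is
\[
\widehat{\nabla q}(\xi'-\xi)\cdot\int_0^1\nabla\omega\big(\xi+\theta(\xi'-\xi)\big)\,d\theta.
\]
By Lemma \ref{disp}, the integral equals $\nabla\omega(\xi_0)$, or $0$ in the second case, up to a symbol of size $O(\kappa G)$ that is smooth at scale $\rho$. Integrate Lemma \ref{wid} in time and use \eqref{ft}. We obtain
\begin{equation}\label{flux}
\Big|\iint(\partial_tq+c_*\cdot\nabla q)|z|^2\Big|\le C\kappa G\int_0^T\cL(\nabla q,z,z)+C_\kappa\|q\|_{W^{1,\infty}_{t,x}}\big(\fa^2/g+\fa\cK\big),
\end{equation}
with $C$ independent of $\kappa$.

\emph{Step 2: $n=1$.} Let $K^2$ be the supremum of $\iint m_\pm(t,x+y)|z|^2$ over $y$, the sign, and the choices of $z$. It is finite, and $\cK\lesssim K$ by Lemma \ref{w1}. Apply \eqref{flux} to the translates of $q_\pm$. Since $|c_*\mp1|\gtrsim G$ and $1+|c_*|\lesssim G/g$,
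\[
GK^2\le C\kappa GK^2+C_\kappa\big(Gg^{-1}\delta\fa K+\delta^2\fa^2/g\big).
\]
For small $\kappa$ this gives $K\lesssim\delta\fa/g$, hence \eqref{goal}.

\emph{Step 3: $n=2$.} Let $\varphi=e^{-it\omega}\varphi_0$ with $\|\varphi_0\|\le1$. Assume that its spectrum lies in a ball of radius $\kappa\lambda$, centred at a point of modulus $\approx\lambda\lesssim k_1\e^{-1/2}$ and direction $\nu$. Put $\varrho=|\varphi|^2+|\mathcal R\varphi|^2$ and $j=2\operatorname{Re}(\bar\varphi\,\mathcal R\varphi)$. With $\hat\zeta=\zeta/|\zeta|$, we have
\[
(1+\hat\zeta\cdot\hat\zeta')(|\zeta|-|\zeta'|)=(\hat\zeta+\hat\zeta')\cdot(\zeta-\zeta'),\qquad\frac{\omega(\zeta)-\omega(\zeta')}{|\zeta|-|\zeta'|}=1+O(\e\lambda^2).
\]
It follows that
\[
\partial_t\varrho+\dv\big(j+\e\lambda^2L(\varphi,\varphi)\big)=0,\qquad|j|\le\varrho,\qquad j=\nu\varrho+\kappa L(\varphi,\varphi).
\]

For a unit vector $e$, let $q(t,x)$ be the integral of $\varrho$ over the half-plane $\{y:y\cdot e<x\cdot e\}$. Let $m(t,x)$ be the integral of $\varrho$ over the boundary line. Then $\nabla q=me$, and $-\partial_tq$ is the flux through that line. Bernstein's inequality in one variable gives $m\lesssim\lambda$, $\|q\|_{W^{1,\infty}_{t,x}}\lesssim\langle\lambda\rangle$ and $|\varphi|^2\lesssim\lambda m$. Let
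\[
K^2=\sup_y\iint m(t,x+y)|z|^2.
\]
The line integral of a term $L(\varphi,\varphi)$, integrated against $|z|^2$, is at most a constant times $\min(K^2,\lambda\|z\|^2_{L^2_{t,x}})$.

If $|c_*|>1$, choose $e=c_*/|c_*|$ and use $|j|\le\varrho$. If $|c_*|<1$, then $G\approx1$ by Lemma \ref{disp}; choose $e=\nu$ and use $j=\nu\varrho+\kappa L(\varphi,\varphi)$. In both cases \eqref{flux} gives
\[
GK^2\le C\kappa GK^2+C_\kappa\big(\lambda^{5/2}\fa K+\langle\lambda\rangle(\fa^2/g+\fa\cK)\big).
\]
For small $\kappa$ we conclude that
\[
\|\varphi z\|_{L^2_{t,x}}\lesssim\lambda^{1/2}K\lesssim\lambda^{1/2}\langle\lambda\rangle^{5/2}\big(\fa/g+(\fa\cK/g)^{1/2}\big).
\]

This bound passes to atoms, by summing squares over their intervals, and then to $\cU$. Each dyadic annulus is covered by a bounded number of balls of radius $\kappa\lambda$. Proposition \ref{U2} allows us to apply the bound to the pieces of $\Pi_{k_1}u$, of $\mathcal R\Pi_{k_1}u$ and of their gradients, and to sum over $\lambda$. The part of $U$ with $k>k_1$ is $O(\e\delta)$ in $W^{1,\infty}$. Therefore $\cK\lesssim\delta\big(\fa/g+(\fa\cK/g)^{1/2}\big)$, which implies \eqref{goal}.
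\end{proof}

\section{The proof of Theorem \ref{T1}}\label{S6}

We show that \eqref{boot} implies
\begin{equation}\label{main}
\|U(T)\|_{H^s}^2\lesssim\|U(0)\|_{H^s}^2+\delta^3.
\end{equation}
We treat separately the short waves away from $\Sigma$, a neighbourhood of $\Sigma$, and the range $k\le k_1$.

\subsection{Short waves away from the sonic set}

Let the annular cutoffs $\chi_\mu$ be supported in an admissible set that avoids $0$. There $\vartheta\lesssim g$ and $\mu\gtrsim\e^{-1/2}$. Apply Lemma \ref{wid} with $q=1$ and $S=S_0$, together with \eqref{ft}. We obtain
\[
\|Z(T)\|^2\lesssim\|Z(0)\|^2+\e g\cK_\mu\|\tilde Z\|_{L^2_{t,x}}+\e^2\delta\|U_{\gtrsim\mu}\|_{L^2_{t,x}}^2.
\]
Multiply by $\mu^{2s}$ and sum. Proposition \ref{bil} gives \eqref{main} for these frequencies.

\subsection{The sonic frequencies}

Let $k_0\in\Sigma$ and $h=\sqrt\e$. Let $\Theta(k)\ge0$ be smooth and supported in a small neighbourhood of $k_0$; it is chosen below. Take $f$ with $\rho=\kappa/h$, and let $z=(u_+,u_-)$. For $k$ near $k_0$, the splitting used in Lemma \ref{loc} gives
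\[
\big(\partial_t+i\omega\operatorname{diag}(1,-1)\big)\hat z(\xi')=-i\e\sum_j\int\hat f_j(\xi'-\xi)\,n_j(\xi',\xi)\,\hat z(\xi)\,d\xi+O_{L^2}(\e^{2+s/2}\delta^2).
\]
The matrices $hn_j$ are \emph{real} smooth functions of $(h\xi',h\xi)$, and they transform naturally under rotations and reflections. At $\xi'=\xi$, the $++$ entries are $\theta_1\xi$ for $V^\flat$ and $\theta_2|\xi|$ for $\eta^\flat$, where
\[
\theta_1=\tfrac12(M_b^{-1}+M_d^{-1})>0,\qquad\theta_2=\Lambda/(2M_a)>0.
\]
Write $\zeta=\xi'-\xi$. We call a term \emph{negligible} if it is $O(\e^{2+s}\delta^3)$. Since $\|\langle\zeta\rangle^3\hat f\|_{L^1}\lesssim\delta$, Young's inequality shows that a cubic term with symbol $O(\e^2\langle\zeta\rangle^3)$ is negligible. The same holds for terms of higher degree. We now correct the energy $\langle\Theta u_+,u_+\rangle$ in three steps.

\emph{Off-diagonal terms.} Its derivative contains
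\[
2\operatorname{Re}\iint-i\e\,\Theta(\xi')\sum_j\hat f_j(\zeta)\,n_j^{+-}(\xi',\xi)\,\hat u_-(\xi)\overline{\hat u_+(\xi')}.
\]
The linear part of the equation for $f$ is $\partial_t\hat f=-iB(\zeta)\hat f$, with a real matrix $B=O(|\zeta|)$. For small $\kappa$, the matrix $\omega(\xi)+\omega(\xi')-B^T$ is invertible. Let $o=(\omega(\xi)+\omega(\xi')-B^T)^{-1}\Theta\,n^{+-}$, a real symbol of size $O(1)$. Adding $2\operatorname{Re}\iint\e\,\hat f\cdot o\;\hat u_-\overline{\hat u_+}$ to the energy cancels this term.

\emph{Diagonal terms.} The coefficient of $\hat u_+(\xi)\overline{\hat u_+(\xi')}$ is
\[
-i\e\sum_j\hat f_j(\zeta)\big[\Theta(\xi')n_j^{++}(\xi',\xi)-\Theta(\xi)n_j^{++}(\xi,\xi')\big].
\]
At fixed $\Xi=(\xi+\xi')/2$ the bracket is odd in $\zeta$. It therefore equals its linear part up to $O(\e|\zeta|^3)$. Put $\nu=\Xi/|\Xi|$ and
\[
I_1=\dv V^\flat,\qquad I_2=\nu\cdot\nabla\eta^\flat,\qquad I_3=\nu\cdot\nabla(\nu\cdot V^\flat).
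\]
By rotation invariance, the linear part is the Weyl symbol
\[
-\e\big[k\Theta'(\theta_1I_3+\theta_2I_2)+\Theta\,(c_1I_1+c_2I_2+c_3I_3)\big],
\]
where the $c_j(k)$ are smooth, real and independent of $\Theta$.

Add to the energy the form with Weyl symbol $\e(\alpha(k)\eta^\flat+\beta(k)\nu\cdot V^\flat)$. Under the linear flow its derivative has symbol $\e[\alpha(vI_2-I_1)+\beta(vI_3-I_2)]$, up to negligible terms. Choose $\alpha=-c_1\Theta$ and $\beta=v\alpha-\theta_2k\Theta'-c_2\Theta$. Then $I_1$ and $I_2$ disappear, and we are left with
\begin{equation}\label{son}
-\e\big[(\theta_1+v\theta_2)\,k\Theta'+(c_3+vc_2+v^2c_1)\Theta\big]I_3.
\end{equation}
At $k_0$ we have $v=1$, so $\theta_1+v\theta_2>0$. We can thus choose $\Theta$ to be, near $k_0$, a positive solution of the linear ODE that makes the bracket vanish. For small $\kappa$, the term \eqref{son} then involves only frequencies in an admissible set on which $g\approx1$. By Proposition \ref{bil}, its time integral is $O(\e T^{1/2}\e^s\delta^3)$.

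\emph{Quartic terms.} The total correction has a matrix symbol $\e\sum\hat f_j(\zeta)s_j(\xi',\xi)$. It is smooth at scale $1/h$, and $s_j(\xi,\xi)$ is real, symmetric and $O(1)$. The nonlinear part of $\partial_tf$ gives negligible terms. Up to negligible terms, the nonlinear part of $\partial_tz$ gives
\[
-i\e^2\sum_{j,j'}\big\langle f_jf_{j'}\,(s_jn_{j'}-n_{j'}^Ts_j)(D)\,z,z\big\rangle,
\]
with the symbols evaluated at $\xi'=\xi$. These matrices are real and antisymmetric, hence off-diagonal, and have size $1/h$. Dividing their entries by $2\omega$ gives a quartic correction of size $\e^2$ that cancels them. Its other contributions have symbols $O(\e^2\langle\zeta\rangle+\e^3/h)$, where $\zeta$ now stands for the frequencies of the factors $f$. They are negligible.

All the corrections are $O(\e^s\delta^3)$ at each time. Multiplying by $\e^{-s}$ gives \eqref{main} for $k$ near $k_0$.

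\subsection{Long waves}

For $n=2$, the range $k\le k_1$ is covered by Proposition \ref{U2}. Let $n=1$. A \emph{form of order $N$} is a finite sum of expressions
\[
\int_{\xi_1+\dots+\xi_i=0}\pi(\xi)\,\psi(\sqrt\e\,\xi)\,\hat h_1(\xi_1)\cdots\hat h_i(\xi_i),\qquad i\ge3,\quad h_j\in\{r,l\}.
\]
Here $\pi$ is a monomial of degree $\le N$, and $\psi$ is smooth and supported where all its variables have modulus $\le k_*/2$.

\begin{lemma}\label{forms}
A form of order $2s$ is $O(\delta^3)$. A form $B$ of order $2s+2$ satisfies $\e^2\int_0^T|B|\lesssim\delta^3$. The second bound also holds for a cubic form of order $2s+3$ whose symbol vanishes whenever some $\xi_j=0$.
\end{lemma}

\begin{proof}
The region $\max|\xi_j|\lesssim1$ is trivial. Decompose the rest into pieces on which $\max|\xi_j|\approx\mu$ and two specified frequencies are $\approx\mu$. Such a piece is bounded by
\[
\mu^N\cL\big(\chi_\mu(D)U,\chi_\mu(D)U,U,\dots,U\big),
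\]
with annular cutoffs supported in $k\le k_*$. This proves the first claim.

For $k\le k_*$ we have $g\approx\e\mu^2$. So for $N=2s+2$,
\[
\e^2\int_0^T|B|\lesssim\delta^3+\sum_\mu(\mu^sg\cK_\mu)\big(\e\mu^s\|\chi_\mu(D)U\|_{L^2_{t,x}}\big)\lesssim\delta^3
\]
by Proposition \ref{bil}. In the last case, divide the symbol by the third frequency. This lowers the power of $\mu$ by one and replaces the third factor by $\partial_xU$.
\end{proof}

Let $\tilde r,\tilde l$ be obtained from $r,l$ by a smooth even cutoff that equals $1$ for $k\le k_1$ and vanishes for $k\ge2k_1$. Whenever $\e\cN(U,U)$ occurs with output in $\{k\le k'\}$, $k'\ge k_1$, we truncate its inputs to $k\le4k'$, using a cutoff equal to $1$ for $k\le2k'$. In the discarded part both inputs have $k\ge k'$. That part is $O(\e^2\delta^2)$ in $H^s$ and contributes $O(\delta^3)$ below. Since the symbols are even, Taylor's formula gives, up to such a term,
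\[
\partial_t\tilde r+\partial_x\tilde r=\e X_0(\tilde r)+\e X_1(\tilde r,\tilde l)+\e^2Y_1+\e^2Y_2.
\]
Here $Y_1$ is linear in $r$, of order $5$, and $Y_2$ is quadratic in $(r,l)$, of order $3$. Their symbols are odd, and are polynomials times smooth compactly supported functions of $\sqrt\e\xi$.

Let $e=e_s-(\partial_x^sr)^2$, and consider
\[
\mathcal H=\|\tilde r\|^2+\|\partial_x^s\tilde r\|^2+\int e(\tilde r)-\e\int e^\sharp(\tilde r,\tilde l).
\]
The cubic part of $\int e$ has order $2s-2$, its other parts have order $2s-4$, and $\int e^\sharp$ has order $2s-2$. Differentiate $\mathcal H$ in time. The contributions of $\e X_0$ to the first three terms cancel, because $\int(e_0+e_s)$ is conserved by KdV. By \eqref{sharp}, the contribution of $\e X_1$ to $\int e$ is cancelled by the last term. Three kinds of terms remain.

(a) Terms of degree at least four. They are $\e^2$ times forms of order $2s+1$, so Lemma \ref{forms} applies.

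(b) Cubic terms in $r$ alone, coming from $Y_1$ and $Y_2$. They are $\e^2$ times a form of order $2s+3$ with an odd symbol, which we may symmetrize. A symmetric odd symbol vanishes at $(\xi,-\xi,0)$, so Lemma \ref{forms} applies again.

(c) The cubic terms in $(r,r,l)$ and $(r,l,l)$ coming from $\|\tilde r\|^2+\|\partial_x^s\tilde r\|^2$. We take them with their exact symbols. They are $\e$ times forms of order $2s+1$. Let $\xi_3$ be the frequency of the unknown that occurs only once, and symmetrize in $\xi_1,\xi_2$. The symbol is then odd and vanishes at $\xi_3=0$. With $\omega$ extended as an odd function, the resonance function is, up to sign,
\[
\omega(\xi_1)+\omega(\xi_2)-\omega(\xi_3)=-\xi_3\Big(\Lambda(\sqrt\e|\xi_3|)+\int_0^1v\big(\sqrt\e|\xi_1+\theta\xi_3|\big)\,d\theta\Big).
\]
The parenthesis is smooth and at least $1$. By Taylor's formula, the quotient of the symbol by the resonance function defines a form of order $2s$. Adding a suitable constant multiple of $\e$ times this form to $\mathcal H$ cancels the terms (c) and creates only terms of type (a).

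The corrected functional thus varies by $O(\delta^3)$ on $[0,T]$, and it equals $\|\tilde r\|^2+\|\partial_x^s\tilde r\|^2+O(\delta^3)$. The same holds for $\tilde l$. This completes the proof of \eqref{main}.

\subsection{Conclusion}

Proposition \ref{lwp}, the estimate \eqref{main} and a continuity argument prove Theorem \ref{T1} with $c_0=1$ when $R$ is at most some small $R_0$.

For general $R$, let $\varsigma\ge1$. The function $\varsigma^{-2}(\eta,V)(t/\varsigma,x/\varsigma)$ solves \eqref{abcd} with parameter $\varsigma^2\e$. This change multiplies $\|\cdot\|_s$ by a factor between $\varsigma^{n/2-2-s}$ and $\varsigma^{n/2-2}$. Choose $\varsigma$ with $\varsigma^{n/2-2}R\le R_0$. The theorem follows, with $c_0=\varsigma^{-5}$ and with $\e_0$ divided by $\varsigma^2$. \qed

\section{The proof of Theorem \ref{T2}}\label{S7}

In each case we assume that every datum considered has a solution bounded by $M$ on $[0,T]$, and we reach a contradiction for large $\tau$. We fix $\delta'>0$ small compared with $\min(\delta,1)$. Constants in $O(\cdot)$ may depend on $\tau$, $M$ and $\delta'$. The notation is local to each subsection.

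\subsection{Case (i): parametric resonance}

Let $\omega(\xi)=\xi/(1+\e b\xi^2)$, $\varpi=i\omega(D)$, $r=(\eta+V)/2$ and $l=(\eta-V)/2$. The system reads
\[
r_t+\varpi r=-\tfrac\e4\varpi(3r^2-2rl-l^2),\qquad l_t-\varpi l=-\tfrac\e4\varpi(r^2+2rl-3l^2).
\]

\emph{A long wave.} Fix $\psi\in C_c^\infty$ equal to $1$ on $[-2,2]$, and let $\tau\ge1$. Put
\begin{gather*}
A=\delta'\tau^{-1/2}\psi\big(\e^2(x-t)/\tau\big),\qquad\theta=2x-\omega(2)t,\\
r^a=\e A\cos\theta+\e^2\beta_1A^2\cos2\theta,\qquad l^a=\e^3\beta_2A^2\cos2\theta,\\
\beta_1=\frac{3\e\,\omega(4)}{8(2\omega(2)-\omega(4))},\qquad\beta_2=\frac{\omega(4)}{8(2\omega(2)+\omega(4))}.
\end{gather*}
The $\beta_j$ are bounded, and they cancel the second harmonics. Since $\omega'(2)=1+O(\e)$, the pair $(r^a,l^a)$ solves the system with a residual $O(\e^3)$ in $L^2$.

Choose $\xi_0\sim1/(b\e)$ with $\omega(\xi_0+2)+\omega(\xi_0)=\omega(2)$. Then $\omega(\xi_0)=1+O(\e)$ and $\omega'(\xi_0)=O(\e)$. The phases
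\[
\theta_r=(\xi_0+2)x-\omega(\xi_0+2)t,\qquad\theta_l=\xi_0x+\omega(\xi_0)t
\]
satisfy $\theta_r-\theta_l=\theta$. Let $N=\xi_0^s(\e b\xi_0^2)^{1/2}$, and let $y_0\in C_c^\infty(-1,1)$ be real with $\|y_0\|=1$. We take the datum
\[
r(0)=r^a(0)+\delta'N^{-1}\e\,y_0(\e^2x)\cos((\xi_0+2)x),\qquad l(0)=l^a(0).
\]
For small $\e$ its norm is $\lesssim\delta'$, uniformly in $\tau$.

\emph{Stability of the long wave.} We use the relative energy \cite{Da}. Write $Y=(\eta,V)$ and $H(Y)=\frac12\int\eta^2+(1+\e\eta)V^2$. The system is $Y_t=-\varpi\sigma H'(Y)$, and $\varpi\sigma$ is skew-adjoint. Let $Y^a$ be the approximate solution, $\mathrm{Res}$ its residual, and $E=Y-Y^a$. Then
\[
\mathcal H=H(Y)-H(Y^a)-\langle H'(Y^a),E\rangle\approx\|E\|^2,
\]
and
\[
\mathcal H'=\langle H'(Y)-H'(Y^a)-H''(Y^a)E,\,Y^a_t\rangle-\langle H'(Y)-H'(Y^a),\mathrm{Res}\rangle=O(\e^2\|E\|^2+\e^3\|E\|).
\]
Hence $\|E\|=O(\e)$ on $[0,T]$.

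\emph{Growth of the short wave.} Let $y=\e\,y_0(\e^2x)\exp(-\delta'\tau^{-1/2}\e^2t/4)$. On its support $A=\delta'\tau^{-1/2}$, so $y_t=-\e^2Ay/4$. Define
\[
J(t)=N\int\big(re^{-i\theta_r}+i\,le^{-i\theta_l}\big)y\,dx.
\]
Up to errors $O(\e^\infty)$, the test functions have frequency $-\xi_0+O(1)$. On them $\varpi$ acts as $-i+O(\e)$. The linear terms therefore contribute $-\e^2AJ/4+O(\e^3)$ to $J'$.

In the quadratic terms, the products of two factors of frequency $\gtrsim\xi_0$ contribute $O(\e^3)$. In the other products we replace the low frequency factor by $(r,l)=(\e A\cos\theta,0)$. Since $\|E\|=O(\e)$ and $\|y\|_{L^\infty}=O(\e)$, this also costs $O(\e^3)$. Among the resulting terms, those containing $le^{-i\theta_l}$ and $re^{-i\theta_r}$ add up to $+\e^2AJ/4$.

Each of the others is a multiple of $\e^2I(t)$, where $I$ is the integral of $Nyr$ or $Nyl$ against $e^{-i(\theta_r\pm\theta)}$ or $e^{-i(\theta_l\pm\theta)}$. The time frequency of this exponential differs from that of the corresponding free wave by $2+O(\e)$ or $4+O(\e)$ in absolute value. So the equation gives $I'=i\nu I+O(\e)$ with $|\nu|\ge1$, and $\int_0^TI=O(1/\e)$.

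We conclude that $J(T)=J(0)+O(\e)$. But $J(0)\to\delta'/2$ as $\e\to0$, whereas $|J(T)|\le CMe^{-\delta'\sqrt\tau/4}+o(1)$ with $C$ independent of $\tau$. This is impossible for large $\tau$.

\subsection{Case (ii): a focusing wave}

In cases (ii) and (iii) we perturb a solution $(\eta^0,V^0)$. The difference $(\eta',V')$ solves
\begin{equation}\label{diff}
\begin{gathered}
\partial_t\eta'+\dv((1+\e\eta^0)V')+\e\dv(\eta'V^0)+\e\dv(\eta'V')=0,\\
(I-\e d\Delta)\partial_tV'+\nabla\eta'+\e\nabla(V^0\cdot V'+\tfrac12|V'|^2)=0.
\end{gathered}
\end{equation}
Suppose that $\e$ is fixed and that both solutions are bounded in $X^s$. Pairing \eqref{diff} with $(\eta',V')$ bounds $\|\eta'\|+\|V'\|_{H^1}$ on $[0,T]$ by a constant times its initial value.

\emph{The long wave.} Let $0\le\psi\in C_c^\infty(-1,1)$ be nonzero, and let $A=\delta'T^{-1/2}$, which is of order $\e$. Let $U_1$ be the solution of the linear system with
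\[
\hat u(0,\xi)=\delta'T^{1/2}\psi\big(10T(|\xi|-1)\big).
\]
Write $\omega_1$ for the value of $\omega$ at $|\xi|=1$, and $U_1=\operatorname{Re}(e^{-it\omega_1}\Phi)$. Then $\|\Phi\|+T\|\Phi_t\|\lesssim\delta'$ and $\|\hat\Phi\|_{L^1}\lesssim A$. The decay of the Bessel functions $J_0$ and $J_1$ gives $|\Phi|+T|\Phi_t|\lesssim A\langle x\rangle^{-1/2}$. Interpolating between $L^2$ and $L^6$, we see that $\Phi$ and $T\Phi_t$ are $O(\e^{3/4})$ in $L^4$.

Thus $\cN(U_1,U_1)=\sum_\nu e^{-i\nu t}\cN_\nu(t)$, with $\nu\in\{0,\pm2\omega_1\}$. Both $\cN_\nu$ and $T\partial_t\cN_\nu$ are derivatives of functions that are $O(\e^{3/2})$ in $L^2$ and have spectrum in $|\xi|\le2+1/T$. On that ball $2\omega_1-\omega(\xi)\gtrsim\e$. Hence
\[
U_2=\e\sum_\nu e^{-i\nu t}(\cA-i\nu)^{-1}\cN_\nu
\]
is $O(\e^{3/2})$, and $U_1+U_2$ solves \eqref{sys} with residual $O(\e^{7/2})$, in every Sobolev norm.

Apply Proposition \ref{lwp} and \eqref{en} in $H^{s+4}$, with $\Gamma=U_1+U_2$. The Gronwall rate is $O(\e^2)$ as long as the error is at most $\e$. So the solution $U^0$ with datum $(U_1+U_2)(0)$ exists on $[0,T]$, and $U^0=U_1+O(\e^{3/2})$ in $H^{s+4}$. It is radial. Therefore
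\[
V^0(t,0)=0,\qquad\nabla\eta^0(t,0)=0,\qquad\nabla V^0(t,0)=A\beta(t)I
\]
for a scalar function $\beta$. The formula for $U_1$ shows that $|\beta|\ge c_*>0$ whenever $|\sin t\omega_1|\ge1/2$, hence on at least half of $[0,T]$. The constant $c_*$ is independent of $\tau$. Using the equation in weighted Wiener algebras, we see that $\beta$ and its first seven derivatives are $O(1)$. Finally, $H(t)=1+\e\eta^0(t,0)=1+O(\e^2)$ satisfies $H'=-2\e A\beta H$.

\emph{Concentration at the origin.} Fix $\e$ and let $\Omega=(\e d)^{-1/2}$. Take $\eta_*,\varphi_*$ real and radial, with Fourier transforms in $C_c^\infty(\R^2\setminus0)$ and $\|(\eta_*,\varphi_*)\|_{\dot H^s}=1$. Perturb the datum by
\[
\eta'(0)=\delta'N^{1-s}\eta_*(Nx),\qquad\dv V'(0)=\delta'\Omega N^{1-s}\varphi_*(Nx),\qquad\curl V'(0)=0.
\]
For large $N$, the total datum has norm $\lesssim\delta'$. The stability estimate gives $\|\eta'\|+\|V'\|_{H^1}\lesssim_\e N^{-s}$, and interpolation gives $N\|V'\|_{L^\infty}\to0$. The functions
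\[
(\delta')^{-1}N^{s-1}\big(\eta',\Omega^{-1}\dv V'\big)(t,x/N)
\]
are thus bounded in $L^2$. They are also bounded by $C(M+1)/\delta'$ in $\dot H^s$.

Let $N\to\infty$ in \eqref{diff}, after taking the divergence of the second equation. Locally uniformly, $NV^0(t,x/N)\to A\beta x$, while $V^0(t,x/N)$ and $\nabla\eta^0(t,x/N)$ tend to $0$. So any weak limit is the solution of
\[
\partial_t\eta_*+\e A\beta\dv(x\eta_*)+\Omega H\varphi_*=0,\qquad\partial_t\varphi_*=\Omega\eta_*
\]
with the chosen datum. The evolution operator of this system is therefore bounded on radial $\dot H^s$ functions by $C(M+1)/\delta'$.

Take the Fourier transform of $|\xi|^{s+1}(\hat\eta_*,\sqrt H\hat\varphi_*)$ with respect to $\log|\xi|$, and call the dual variable $y$. The system becomes a family of ODEs, and by Plancherel's theorem the same bound holds for each of them. For $y=2\Omega/(\e A)$ the ODE is
\[
Z'=(i\Omega\mathsf H+\mathsf E)Z,\qquad\mathsf H=\begin{pmatrix}2\beta&i\sqrt H\\-i\sqrt H&0\end{pmatrix},\qquad\mathsf E=-\e A\beta\begin{pmatrix}s+1&0\\0&1\end{pmatrix}.
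\]

\emph{Growth.} We now let $\e\to0$ and use the classical adiabatic iteration (see \cite{Ne}). The eigenvalues $\beta\pm\sqrt{\beta^2+H}$ of $\mathsf H$ are uniformly separated. Diagonalize $\mathsf H$ by a smooth unitary matrix. The time derivative of this matrix adds a Hermitian term $O(\Omega^{-1})$ to $\mathsf H$. Repeat the step with unitary matrices $I+O(\Omega^{-j})$, $j=1,\dots,5$. The off-diagonal part of the Hermitian matrix is then $O(\Omega^{-6})$. A last change of variables $I+O(\e^2/\Omega)$ removes the off-diagonal part of the transform of $\mathsf E=O(\e^2)$.

The system is now diagonal up to $O(\e^{5/2})$, and $\e^{5/2}T\to0$. Let $e$ be the unit eigenvector of $\mathsf H$ for the lower eigenvalue. The real part of the corresponding diagonal entry is, up to $O(\e^{5/2})$,
\[
\langle\mathsf Ee,e\rangle=-\Big(1+\frac s2\Big)\e A\beta+\frac s2\,\e A\frac{\beta^2}{\sqrt{\beta^2+H}}.
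\]
The first term is a multiple of $(\log H)'$, so its integral is $O(\e^2)$. The integral of the second is at least $c'\e AT=c'\delta'\sqrt\tau$, with $c'>0$ independent of $\tau$. Thus $e^{c'\delta'\sqrt\tau}\le C(M+1)/\delta'$ for small $\e$. This is impossible for large $\tau$.

\subsection{Case (iii): a vortex}

Use polar coordinates $(r,\theta)$. Let $V^0=\delta'o(r)x^\perp$ be smooth and compactly supported, with $o(r)=r$ on $[1,2]$. With $\eta^0=-\e|V^0|^2/2$, this is a stationary solution of \eqref{abcd}. Fix $\e$ and a nonzero real $\psi\in C_c^\infty(1,2)$. For large integers $N$, take
\[
\eta'(0)=\delta'N^{-s}\psi(r)\cos N\theta,\qquad V'(0)=0.
\]
The function $\Phi=\psi(r)e^{-iN(\theta-\e\delta'rt)}$ solves $\Phi_t+\e V^0\cdot\nabla\Phi=0$. By \eqref{diff},
\[
\frac d{dt}\int\eta'\Phi=-\int\dv\big((1+\e\eta^0)V'\big)\Phi+\e\int\eta'V'\cdot\nabla\Phi.
\]
The last term is $O_\e(N^{1-2s})$ by the stability estimate. The function $\dv((1+\e\eta^0)V')$ and its time derivative are $O_\e(1)$ in $H^s$. Also $\Phi=\partial_t\big(\Phi/(iN\e\delta'r)\big)$ and $\|\Phi/r\|_{H^{-s}}=O_\e(N^{-s})$. After an integration by parts in time, the first term therefore contributes $O_\e(N^{-s-1})$.

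It follows that $N^s\int\eta'(T)\Phi(T)\to\frac12\delta'\|\psi\|^2$. On the other hand, $s$ integrations by parts in $r$ give
\[
\limsup_{N\to\infty}N^s\|\Phi(T)\|_{H^{-s}}\le C(\delta'\e T)^{-s}=C(\delta'\tau)^{-s}.
\]
Hence $\delta'\le C(M+1)(\delta'\tau)^{-s}$, which is impossible for large $\tau$. \qed

\section{Final remarks}

Theorem \ref{T1} shows that, in the range \eqref{par}, the lifespan of a smooth irrotational solution is never merely of order $1/\e$. It does not decide whether the lifespan is infinite. Theorem \ref{T2} concerns uniform Sobolev bounds and does not assert blow-up. It treats particular members of the family, and other members may keep uniform bounds for longer.

Our proof needs more regularity than \cite{Bu}. We have not tried to lower the threshold $s\ge8$, and we do not know whether the time $\e^{-2}$ can be reached for every $s>n/2+1$. We do not treat the case $a=c>0$, where $\omega$ vanishes at a nonzero frequency. Finally, comparing \eqref{abcd} with the water waves equations for $1/\e\ll t\ll1/\e^2$ would also require existence and stability results on that time scale, which are not addressed here.

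\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

\bibitem{Am} C. J. Amick, \emph{Regularity and uniqueness of solutions to the Boussinesq system of equations}, J. Differential Equations \textbf{54} (1984), 231--247.

\bibitem{BCS1} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. I}, J. Nonlinear Sci. \textbf{12} (2002), 283--318.

\bibitem{BCS2} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. II}, Nonlinearity \textbf{17} (2004), 925--952.

\bibitem{BCL} J. L. Bona, T. Colin and D. Lannes, \emph{Long wave approximations for water waves}, Arch. Ration. Mech. Anal. \textbf{178} (2005), 373--410.

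\bibitem{Bu} C. Burtea, \emph{New long time existence results for a class of Boussinesq-type systems}, J. Math. Pures Appl. \textbf{106} (2016); arXiv:1509.07797.

\bibitem{Da} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{HK} Y. Hiraoka and Y. Kodama, \emph{Normal form and solitons}, arXiv:nlin/0206021.

\bibitem{HJ} Y. Hong and J. Jang, \emph{Long-time validity of the Korteweg--de Vries approximation for the Boussinesq equation}, arXiv:2609.30786.

\bibitem{IT1} M. Ifrim and D. Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, arXiv:2205.12212.

\bibitem{IT2} M. Ifrim and D. Tataru, \emph{Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions}, arXiv:2404.09970.

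\bibitem{KMGZ} M. D. Kruskal, R. M. Miura, C. S. Gardner and N. J. Zabusky, \emph{Korteweg--de Vries equation and generalizations. V. Uniqueness and nonexistence of polynomial conservation laws}, J. Math. Phys. \textbf{11} (1970), 952--960.

\bibitem{KM} C. Kwak and C. Mu\~noz, \emph{Local energy decay for small radial solutions of the two-dimensional Hamiltonian $abcd$ Boussinesq system}, arXiv:2611.23995.

\bibitem{Me} B. Melinand, \emph{Dispersive estimates for nonhomogeneous radial phases: an application to weakly dispersive equations and water wave models}, arXiv:2304.05677.

\bibitem{MSZ} M. Ming, J.-C. Saut and P. Zhang, \emph{Long-time existence of solutions to Boussinesq systems}, SIAM J. Math. Anal. \textbf{44} (2012), 4078--4100.

\bibitem{Ne} G. Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. \textbf{152} (1993), 479--496.

\bibitem{PSTT} D. Pilod, S. Selberg, N. S. Taki and A. Tesfahun, \emph{Improved existence time for the Whitham equation and a Whitham--Boussinesq system}, arXiv:2508.08809.

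\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

\bibitem{SWX} J.-C. Saut, C. Wang and L. Xu, \emph{The Cauchy problem on large time for surface waves type Boussinesq systems II}, SIAM J. Math. Anal. \textbf{49} (2017); arXiv:1511.08824.

\bibitem{SX} J.-C. Saut and L. Xu, \emph{The Cauchy problem on large time for surface waves Boussinesq systems}, J. Math. Pures Appl. \textbf{97} (2012), 635--662.

\bibitem{Sc} M. E. Schonbek, \emph{Existence of solutions for the Boussinesq system of equations}, J. Differential Equations \textbf{42} (1981), 325--352.

\bibitem{Sh} J. Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\bibitem{TS} A. Tesfahun and S. Selberg, \emph{Improved existence time for a capillary-gravity Boussinesq system}, arXiv:2609.39891.

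\end{thebibliography}
\end{document}
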